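\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{De Giorgi type counterexamples for elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fazly and Ghoussoub conjectured that bounded $H$-monotone solutions $u:\R^N\to\R^m$ of
\[
\Delta u=\nabla H(u)
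\]
have flat level sets when $N\le 8$, and proved this for $N\le 3$. We show that the conjecture fails in every dimension $N\ge4$. For each $m\ge18$ we construct a smooth $H$, with $H_{u_iu_j}\le0$ on all of $\R^m$ for $i\ne j$, and a bounded solution whose components increase strictly in $x_N$ and have no hyperplane as a level set. For $N\ge5$ we give a simpler example with eight components and energy growth $O(R^{N-1})$. We also construct a bounded stable solution in $\R^3$ that is not one-dimensional. Both symmetry theorems of Fazly and Ghoussoub are therefore sharp in the dimension.
\end{abstract}

\section{Introduction}

Our starting point is a question raised by De Giorgi in 1978.

\begin{conj}\label{conj1}
Let $u$ be a bounded solution of $\Delta u=u^3-u$ in $\R^N$ with $\partial_Nu>0$. If $N\le8$, then the level sets of $u$ are hyperplanes.
\end{conj}

Ghoussoub and Gui \cite{gg} settled the case $N=2$, and Ambrosio and Cabr\'e \cite{ac} the case $N=3$. In these dimensions the result holds for general nonlinearities \cite{aac}. Savin \cite{s} reached $N\le8$ assuming that $u\to\pm1$ as $x_N\to\pm\infty$, and del Pino, Kowalczyk and Wei \cite{dkw} found counterexamples for $N\ge9$. In 2026, Liu, Luo, Wang, Wei, Wei and Wu \cite{llw} and Chan, Fern\'andez-Real, Figalli, Florit-Simon and Serra \cite{cf} showed that bounded stable solutions in $\R^3$ are one-dimensional, which gives the case $N=4$. The preprint \cite{oa} announces the corresponding result in $\R^7$, and with it the whole of Conjecture \ref{conj1}.

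This paper concerns the system
\begin{equation}\label{main}
\Delta u=\nabla H(u)\quad\text{in }\R^N,
\end{equation}
where $u:\R^N\to\R^m$ and $H\in C^2(\R^m)$. The first two of the following notions are taken from Fazly and Ghoussoub \cite{fg}.

\begin{dfn}
A solution $u$ of (\ref{main}) is \emph{$H$-monotone} if no $\partial_Nu_i$ vanishes anywhere and $H_{u_iu_j}(u)\,\partial_Nu_i\,\partial_Nu_j\le0$ for $i\ne j$. It is \emph{stable} if
\[
\sum_i\int|\nabla\zeta_i|^2+\sum_{i,j}\int H_{u_iu_j}(u)\zeta_i\zeta_j\ge0\quad\text{for all }\zeta\in C^1_c(\R^N;\R^m).
\]
\end{dfn}

\begin{dfn}
We call $H$ \emph{cooperative} if $H_{u_iu_j}\le0$ on all of $\R^m$ whenever $i\ne j$.
\end{dfn}

If $H$ is cooperative, then the system is orientable in the sense of \cite{fg}, and every solution with $\partial_Nu_i>0$ for all $i$ is $H$-monotone. The following extension of Conjecture \ref{conj1} was proposed in \cite{fg}.

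\begin{conj}\label{conj2}
Let $u$ be a bounded $H$-monotone solution of (\ref{main}). If $N\le8$, then the level sets of every component of $u$ are hyperplanes.
\end{conj}

The main theorem of \cite{fg} states that Conjecture \ref{conj2} holds for $N\le3$. It is also shown there that bounded stable solutions of orientable systems in $\R^2$ are one-dimensional. Related low-dimensional results were later obtained for fibered, fractional and quasilinear systems \cite{dp,fs,f}. To our knowledge, the range $4\le N\le8$ has remained open. The examples of Barlow \cite{b} and Moradifam \cite{mo} limit the linear Liouville theorem behind the proofs, but they do not produce solutions of (\ref{main}). The two-dimensional solutions of Alama, Bronsard and Gui \cite{abg} are not $H$-monotone. The recent monotone example in $\R^5$ of Lu, Wang, Wei and Wu \cite{lww} replaces the Laplacian by an anisotropic operator.

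We settle all the remaining dimensions: \emph{Conjecture \ref{conj2} is false for every $N\ge4$, even for smooth cooperative $H$} (Theorem \ref{mainthm}). The theorem of \cite{fg} on stable solutions likewise fails in $\R^3$ (Theorem \ref{stablethm}). These examples have $m=18$. For $N\ge5$ there is a much shorter construction with $m=8$, which also satisfies the natural energy bound (Theorem \ref{five}).

Three ingredients have earlier sources. Passing from $\R^{N-1}$ to a monotone solution in $\R^N$ is the strategy of Jerison and Monneau \cite{jm}; see also \cite{lw}. Doubling the unknowns to obtain an order-preserving system is a familiar device in monotone dynamics \cite{ess}. Sums of corrected one-dimensional profiles are standard in gluing constructions such as \cite{dkw2}. We prove the versions that we need.

Throughout, inequalities between vectors are componentwise, $\br{x}=(1+|x|^2)^{1/2}$, and a mixed derivative is a second derivative in two distinct variables. We write
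\[
g=\tanh,\qquad W(v)=\tfrac12(1-v^2)^2,
\]
so that $g''=W'(g)$, $|g''|\le2g'$ and $W''(g)=4-6g'$.

\section{A lifting principle for systems and a first application}

Write the points of $\R^{2d}$ as $(p,q)$ with $p,q\in\R^d$. The map $\iota(p,q)=(-q,-p)$ is an orthogonal involution that reverses the order. A function on $\R^{2d}$ is \emph{symmetric} if it is invariant under $\iota$.

\begin{dfn}\label{pair}
Let $d\ge N-1$, and let $H_0\in C^\infty(\R^{2d})$ be symmetric and cooperative. Two smooth maps $p^\pm:\R^{N-1}\to(-2,2)^d$ form a \emph{barrier pair} for $H_0$ if the following hold.
\begin{enumerate}
\item[(i)] $p^-<p^+$, and $\inf p_i^+<0<\sup p_i^-$ for every $i$.
\item[(ii)] $\pm\big(-\Delta p^\pm+\nabla_pH_0(p^\pm,-p^\mp)\big)>0$ in $\R^{N-1}$.
\item[(iii)] There is $a>0$ such that $|p^\pm_j|<a$ on $\overline{B_1}$ for all $j\le N-1$, while for each sufficiently large $x'$ there is $j\le N-1$ with $p^-_j(x')>a$ or $p^+_j(x')<-a$.
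\end{enumerate}
\end{dfn}

By symmetry, (ii) says that $\overline u=(p^+,-p^-)$ is a strict supersolution and $\underline u=\iota\overline u=(p^-,-p^+)$ is a strict subsolution of $\Delta u=\nabla H_0(u)$. All our examples come from the next result.

\begin{prop}\label{lift}
Suppose that $H_0$ has a barrier pair on $\R^{N-1}$. Then there are a cooperative $H\in C^\infty(\R^{2d})$ and a smooth solution $u$ of (\ref{main}) such that
\begin{equation}\label{trap}
\partial_Nu>0\quad\text{and}\quad\underline u(x')\le u(x',x_N)\le\overline u(x')\quad\text{in }\R^N.
\end{equation}
No level set of any component of $u$ is a hyperplane. Moreover, $H=H_0$ near $u(x)$ when $|x'|$ is large.
\end{prop}

\begin{proof}
We first perturb $H_0$ so that solutions with $p_1+q_1\equiv0$ become unstable. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,-a]$ and $\chi'>0$ on $(-a,\infty)$. Put
\[
\Pi_0(p,q)=\prod_{j\le N-1}\chi(p_j)\chi(q_j)\prod_{j\ge N}e^{p_j+q_j},\qquad\Pi=\Pi_0+\Pi_0\circ\iota .
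\]
The mixed derivatives of $\Pi$ are nonnegative, and they are positive on $O=\{|p_j|,|q_j|<a\text{ for }j\le N-1\}$. By (iii), the union $\mathcal K$ of the order intervals $[\underline u(x'),\overline u(x')]$ over $|x'|\le1$ is a compact subset of $O$. Take a symmetric $\zeta\in C_c^\infty(O;[0,1])$ equal to $1$ near $\mathcal K$, and set
\[
H=H_0-\sigma\Big(\zeta\sqrt{\tau^2+(p_1+q_1)^2}+M\Pi\Big),\qquad\sigma>0,\quad0<\tau\le1 .
\]

We choose $M$, $\sigma$ and $\tau$ in this order. The mixed derivatives of $\zeta\sqrt{\tau^2+(p_1+q_1)^2}$ are bounded below uniformly in $\tau$. So for large $M$, the symmetric function $H$ is cooperative, and its mixed derivatives are negative on $\mathcal K$. By (iii), $H=H_0$ near $[\underline u(x'),\overline u(x')]$ for large $|x'|$. Also $|\nabla(H-H_0)|\le C\sigma$ on $[-2,2]^{2d}$, uniformly in $\tau$. Since (ii) is strict, we can fix $\sigma$ so that $\overline u$ and $\underline u$ remain a supersolution and a subsolution for every $\tau$. Finally, we take $\tau$ so small that
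\begin{equation}\label{unst}
H_{p_1p_1}\le C-\sigma/\tau<-\lambda_1\quad\text{on }\mathcal K\cap\{p_1+q_1=0\},
\end{equation}
where $\lambda_1$ is the first Dirichlet eigenvalue of the unit ball of $\R^N$.

Next we solve the system in slabs. Fix $\Lambda>0$ such that $w\mapsto\Lambda w-\nabla H(w)$ preserves the order on $[-2,2]^{2d}$. Let $\mathcal C_h$ be the set of continuous maps $w$ on $\R^{N-1}\times[-h,h]$ that are nondecreasing in $x_N$ and satisfy
\[
\underline u\le w\le\overline u,\qquad w(x',-x_N)=\iota w(x',x_N).
\]
This set is nonempty, convex and closed under locally uniform convergence. For $w\in\mathcal C_h$, let $\mathcal Tw$ be the bounded solution of $(\Lambda-\Delta)\mathcal Tw=\Lambda w-\nabla H(w)$ that equals $\overline u$ at $x_N=h$ and $\underline u$ at $x_N=-h$. The maximum principle gives $\underline u\le\mathcal Tw\le\overline u$. Applied in $\{-h<x_N<h-s\}$, it then gives $\mathcal Tw(\cdot+se_N)\ge\mathcal Tw$. Uniqueness gives the symmetry, so $\mathcal T$ maps $\mathcal C_h$ into itself. By local elliptic estimates, $\mathcal T$ is continuous with relatively compact range. The Schauder--Tychonoff theorem provides a fixed point $u^h$, which solves the system in the slab.

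The functions $\phi_i=\partial_Nu_i^h\ge0$ satisfy
\begin{equation}\label{lin}
-\Delta\phi_i+H_{u_iu_i}\phi_i=-\sum_{j\ne i}H_{u_iu_j}\phi_j\ge0 .
\end{equation}
Since $\underline u<\overline u$, the strong maximum principle gives $\phi_1>0$. Multiplying by $\varphi^2/\phi_1$ and integrating, we obtain for $h>1$
\begin{equation}\label{st1}
\int|\nabla\varphi|^2+H_{p_1p_1}(u^h)\varphi^2\ge0\quad\text{for all }\varphi\in C_c^1(B_1).
\end{equation}
Along a sequence $h\to\infty$, the maps $u^h$ converge in $C^2_{loc}$ to an entire solution $u$. It is nondecreasing in $x_N$, lies between the barriers, and inherits the symmetry and (\ref{st1}).

Suppose that some $\partial_Nu_i$ vanishes at a point. By (\ref{lin}), now written for $u$, it vanishes identically. The mixed derivatives of $H$ are negative at $u(0)\in\mathcal K$, so $\partial_Nu_j(0)=0$ for every $j$, and hence $\partial_Nu\equiv0$. The symmetry then gives $u=\iota u$, so $p_1+q_1=0$ along $u$. Now (\ref{unst}) contradicts (\ref{st1}). This proves (\ref{trap}).

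If $\{u_i=b\}$ were a hyperplane, it would be a graph over $\R^{N-1}$, because $\partial_Nu_i>0$. Then $\underline u_i\le b\le\overline u_i$ everywhere, contrary to (i).
\end{proof}

\begin{rem}\label{raise}
An example for given $N$ and $m$ yields examples for all larger values. To raise $N$, add variables on which $u$ does not depend. To raise $m$, replace $(u_1,u')$ by $(u_1/\sqrt2,u_1/\sqrt2,u')$ and $H$ by the cooperative function
\[
(a,b,u')\mapsto\tfrac12H(\sqrt2a,u')+\tfrac12H(\sqrt2b,u').
\]
\end{rem}

A hyperplane in $\R^4$ carries positive strictly superharmonic functions. This is enough for a first application.

\begin{thm}\label{five}
Let $N\ge5$ and $m\ge8$. There are a cooperative $H\in C^\infty(\R^m)$ and a bounded solution of (\ref{main}) with $\partial_Nu>0$ such that no level set of any component is a hyperplane, and
\[
\int_{B_R}|\nabla u|^2\le CR^{N-1}\quad\text{for all }R>0.
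\]
\end{thm}

\begin{proof}
By Remark \ref{raise}, we may take $N=5$ and $m=8$. Let $H_0=\sum_{i=1}^8W(u_i)$. For $x'\in\R^4$ and $j\le4$, let $y\in\R^3$ consist of the coordinates other than $x_j$, and put
\[
p_j^\pm=g(x_j\pm\xi/4),\qquad\xi=\br{y}^{-1/2}.
\]
We have $-\Delta\xi\ge\frac14\br y^{-5/2}$ and $|\nabla\xi|^2\le\frac14\br y^{-3}$. Therefore
\[
\pm\big(-\Delta p_j^\pm+W'(p_j^\pm)\big)\ge\big(-\tfrac14\Delta\xi-\tfrac18|\nabla\xi|^2\big)\,g'(x_j\pm\xi/4)>0 .
\]
So $p^\pm$ is a barrier pair with $a=g(2)$, and Proposition \ref{lift} applies. For $i\in\{j,j+4\}$ we have $|u_i|<1$ and $1-|u_i|\le Ce^{-2|x_j|}$, while $\Delta u_i=W'(u_i)$ for large $|x'|$. Interior estimates give $|\nabla u_i|\le Ce^{-2|x_j|}$, and the energy bound follows.
\end{proof}

In one dimension less, we shall need couplings whose mixed derivatives have both signs. The next lemma makes them cooperative after doubling, at a small cost near the set $\{q=-p\}$.

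\begin{lemma}\label{ext}
For each $d$ there are $\delta>0$ and constants $C_k$ with the following property. Let $0<\sigma\le M$, and let $F\in C^\infty(\R^d)$ have all mixed derivatives at most $M$. Then there is a symmetric $Q\in C^\infty(\R^{2d})$ such that $F(p)+F(-q)-Q(p,q)$ is cooperative and
\[
|D^kQ|\le C_kM(1+|p|+|q|)^2\quad\text{for all }k\ge0 .
\]
Moreover, whenever $|p+q|\le\delta$:
\begin{enumerate}
\item[(a)] $|\nabla Q(p,q)|\le C_1\sigma$ if the mixed derivatives of $F$ are at most $\sigma$ in $B_1(p)$;
\item[(b)] $\nabla Q(p,q)=0$ if $F=0$ in $B_1(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $S\subset\R^d$ let $\tilde S=\{(p,-p):p\in S\}$. By mollification, choose a symmetric $\zeta:\R^{2d}\to[0,1]$ that equals $1$ within distance $1/4$ of $\tilde S$, vanishes at distance at least $1/2$, and has derivative bounds independent of $S$. Let $b\in(0,1)$ be small. Let $\Psi$ be smooth and zero on $(-\infty,0]$, with $\Psi''$ nondecreasing and $\Psi''=1$ on $[b,\infty)$. Put
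\[
\ell=\sum_i(p_i+q_i),\qquad\beta=b(1-2\zeta),\qquad Q_S=\Psi(\beta+\ell)+\Psi(\beta-\ell).
\]
Then $Q_S$ is symmetric, and
\[
\partial_{ij}\Psi(\beta\pm\ell)=(1\pm\partial_i\beta)(1\pm\partial_j\beta)\Psi''+\partial_{ij}\beta\,\Psi' .
\]
On $\supp\zeta$ we have $|\ell|\le d$, so $0\le\Psi'\le(d+1)\Psi''$ at $\beta\pm\ell$. Hence the mixed derivatives of $Q_S$ are nonnegative there if $b=b(d)$ is small. Off $\supp\zeta$ we have $\beta=b$, and they are at least $1$.

Fix $\delta<\min(1/4,b/\sqrt d)$. If $|p+q|\le\delta$, then $|\nabla Q_S|\le C$. If also $p\in S$, then $Q_S$ vanishes near $(p,q)$.

Let $S_1\supset S_0$ be the sets of points $p$ satisfying the hypotheses of (a) and (b), respectively. The mixed derivatives of $F(p)+F(-q)$ vanish within distance $1/2$ of $\tilde S_0$, are at most $\sigma$ within distance $1/2$ of $\tilde S_1$, and are at most $M$ everywhere. So $Q=MQ_{S_1}+\sigma Q_{S_0}$ has the required properties.
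\end{proof}

\section{Counterexamples in the critical dimensions}

We now construct a barrier pair on $\R^3$. The proof of Theorem \ref{five} breaks down, because positive superharmonic functions on a plane are constant. We use infinitely many transition layers instead. They bend slowly, so that each layer meets infinitely many others, and it is coupled to them where they meet. The resulting network does carry a positive strict supersolution.

To place these couplings, $H_0$ must be able to recover the point $x$ from the value of $u$. Three components of the form $G(x_j)$, up to scaling and a small shift, serve this purpose. Here
\[
G(t)=\arctan(\arsinh t).
\]
The very slow convergence of $G$ at infinity is what will make $H_0$ smooth. We have $G''=U'(G)$, where $U$ is the smooth even function equal to $\frac12\cos^4s/\cosh^2(\tan s)$ for $|s|<\pi/2$ and to $0$ elsewhere. We begin with barriers for this equation. Points of $\R^3$ are written $x=(y,z)\in\R^2\times\R$.

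\begin{lemma}\label{clock}
There are constants $c,C>0$ and $T\ge1$ with the following property. For every large $R$ there is a smooth $\Xi$ on $\R^3$, with $1\le\Xi\le3\br z^{1/2}$, such that for $0<|\eps|\le c$ the function $Z=z+\eps\Xi$ satisfies
\[
\frac{-\Delta G(Z)+U'(G(Z))}{\eps\,G'(Z)}\ge c\,\Omega-CR^{-2}\mathbf 1_{\{|z|\le T,\ |y|\le TR\}} .
\]
Here $\varrho=(R^2+|x|^2)^{1/2}$ and
\[
\Omega=\varrho^{-2}(\log\varrho)^{-3}+\br z^{5/2}\varrho^{-25/8}\big(\br{y_1}^{-3}+\br{y_2}^{-3}\big).
\]
\end{lemma}

\begin{proof}
Let $A=G''/G'$. Since $G'(z)=\br z^{-1}(1+\arsinh^2z)^{-1}$, we have $zA(z)\le0$ and $zA(z)\to-1$ as $|z|\to\infty$. Also $|A|\le C\br z^{-1}$ and $|A'|\le C\br z^{-2}$. With $\cL=\Delta+2A(z)\partial_z$, the quotient in the statement equals
\begin{equation}\label{quot}
-\cL\Xi-2\big(A(Z)-A(z)\big)\partial_z\Xi-\eps A(Z)|\nabla\Xi|^2 .
\end{equation}

Put $P_0=R^{1/8}\varrho^{-17/8}$ and $P=\br z^{5/2}P_0$, so that $P\le\br z^{1/2}$. Differentiation gives
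\[
\frac{\cL P}{P}\le\Big(-\frac54+r_1(z)\Big)\br z^{-2}+\frac{17}8\Big(\frac98-3+r_2(z)\Big)\varrho^{-2},
\]
where $r_1,r_2$ are bounded, independent of $R$, and tend to $0$ as $|z|\to\infty$. Hence $-\cL P\ge P_0(\br z^{1/2}-C)$.

Next let $J=(\br{y_1}+\br{y_2})/\varrho\le2$. Then $|\nabla J|\le C/\varrho$ and $\Delta J=\varrho^{-1}\sum_i\br{y_i}^{-3}+O(\varrho^{-2})$. Since $|\nabla P|\le CP\br z^{-1}$ and $|\cL P|\le CP\br z^{-2}$, we get
\[
\cL(PJ)\ge P\varrho^{-1}\sum_i\br{y_i}^{-3}-CP_0\br z^{1/2}.
\]

Finally let $\rho=(R^4+|y|^4+z^4)^{1/4}$ and $\lambda=1+\log(\rho/R)$. Then $\rho$ is comparable to $\varrho$ and $1\le\lambda\le\log\varrho$. We compute
\[
|\nabla\lambda|^2=\frac{|y|^6+z^6}{\rho^8}\ge\frac c{\varrho^2}-\frac{CR^2}{\varrho^4},\qquad
\cL\lambda\le\frac{4|y|^2(R^4+z^4)}{\rho^8}+\frac{3z^2}{\rho^4}\le C\,\frac{R^2+z^2}{\varrho^4}.
\]
As $R^2\varrho^{-4}\le P_0$ and $z^2\varrho^{-4}\le R^{-1/2}\br z^{1/2}P_0$, it follows that
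\[
\cL(1/\lambda)\ge c\varrho^{-2}\lambda^{-3}-CP_0\big(1+R^{-1/2}\br z^{1/2}\big).
\]

Define $\Xi=2-1/\lambda+P(1-\vartheta J)$ with a small fixed $\vartheta>0$. Then $1\le\Xi\le3\br z^{1/2}$, and for large $R$
\[
-\cL\Xi\ge c\varrho^{-2}\lambda^{-3}+\vartheta P\varrho^{-1}\sum_i\br{y_i}^{-3}+P_0\big(\tfrac12\br z^{1/2}-C\big).
\]
For the last two terms of (\ref{quot}) we use
\[
|A(Z)-A(z)|\le C|\eps|\br z^{-3/2},\qquad|\partial_z\Xi|\le CP\br z^{-1},\qquad|\nabla\Xi|\le C\varrho^{-1}\lambda^{-2}+CP\br z^{-1}.
\]
These terms are thus bounded by $C|\eps|(P_0+\varrho^{-2}\lambda^{-3})$, and only change the constants. Take $T$ large. The negative term $-CP_0=-C\varrho^{-2}(\varrho/R)^{-1/8}$ is absorbed by $\frac12P_0\br z^{1/2}$ if $|z|\ge T$, and by half of $c\varrho^{-2}\lambda^{-3}$ if $|y|\ge TR$. Elsewhere it is at least $-CR^{-2}$.
\end{proof}

\begin{prop}\label{three}
There is a symmetric cooperative $H_0\in C^\infty(\R^{18})$ that has a barrier pair on $\R^3$.
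\end{prop}

\begin{proof}
The construction depends on one large integer $n_0$. Set
\[
\eps=\pm1/n_0,\qquad\mu=n_0^{-6},\qquad R_n=e^{n^3},\qquad\rho_n(y)=(R_n^2+|y|^2)^{1/2}\qquad(n\ge n_0).
\]
The two signs of $\eps$ will give the two barriers. Constants do not depend on $n_0$, on $n$, on the layer or on the point, and $o(1)$ tends to zero uniformly as $n_0\to\infty$. We write $a\lesssim b$ for $|a|\le C^nb$, where $C$ may depend on the number of derivatives involved. Thus $1/\eps\lesssim1$ and $1/\mu\lesssim1$. The $n$-th stage of the construction takes place in the flat box
\[
\cB_n=\{|y|\le5R_n,\ |z|\le2\cdot25^n\}.
\]

\step{Step 1: the layers.}
A \emph{layer} is an index $\alpha=(i,k)\in\{1,2\}\times\mathbf Z$. Its \emph{family} is $i$, its \emph{orientation} is $s_\alpha=(-1)^k$, and its \emph{generation} is
\[
l=l(\alpha)=\min\{l\ge n_0:|k|\le5^l\}.
\]
Its height at stage $n$ is
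\[
z_\alpha^n=\begin{cases}5^lk&\text{if }n=n_0\text{ or }n<l,\\ 5^n\big(k+2(-1)^i5^{n-1}\big)&\text{otherwise.}\end{cases}
\]
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. The layer lies along the graph $z=f_\alpha(y)$, where
\[
f_\alpha=z_\alpha^{n_0}+\sum_{n>n_0}f_{\alpha,n},\qquad f_{\alpha,n}(y)=(z_\alpha^n-z_\alpha^{n-1})\,\chi(|y|/R_n).
\]
At each $y$, the heights $f_\alpha(y)$ are a convex combination of those at two consecutive stages, with weights independent of $\alpha$. The following properties are read off from the definition.
\begin{enumerate}
\item[(L1)] In each family, $f_{(i,k)}$ increases with $k$. The gap between $f_\alpha$ and its neighbours is at least $5^l$ everywhere, and at least $5^{n-1}$ for $|y|\ge R_n/2$. In particular it exceeds $10\log\rho_l$.
\item[(L2)] If $l\le n$, then $|f_\alpha|\le\frac75\,25^n$ for $|y|\le R_{n+1}$. If $l>n_0$ and $|y|\le R_l$, then $f_\alpha=5^lk$, so $|f_\alpha|\ge5\cdot25^{l-1}$. Also $D^rf_{\alpha,n}\lesssim R_n^{-r}$.
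\item[(L3)] $\sum_{l(\alpha)\le n}f_{\alpha,n}=0$, because $z^n_{(2,-k)}=-z^n_{(1,k)}$.
\item[(L4)] If $n>l$, the layer $(3-i,\ k+4(-1)^i5^{n-1})$ has generation $n$. It has the orientation of $\alpha$, and the same height as $\alpha$ on $2R_n\le|y|\le R_{n+1}$. We call it the \emph{child} of $\alpha$ at stage $n$. Distinct layers have distinct children.
\end{enumerate}

\step{Step 2: a positive supersolution on the network.}
Fix a radial $b\ge0$ in $C_c^\infty(\{3<|y|<4\})$ with $\int b=1$. Put
\[
b_n=n^{-7}R_n^{-2}\,b(y/R_n),\qquad\omega_l=c_l\,\rho_l^{-2}(\log\rho_l)^{-3},\qquad h_l=\omega_l+2b_l-\frac12\sum_{n>l}b_n ,
\]
where $c_l$ is chosen so that $\int_{\R^2}h_l=0$. Since $\int\omega_l=\pi c_ll^{-6}$, we have $c_l\to1/(12\pi)$ as $l\to\infty$. We also have
\[
\Big|\int_{|y|<r}h_l\Big|\le Cr^2\rho_l^{-2}(\log\rho_l)^{-2},
\]
with $\rho_l$ evaluated at $|y|=r$. This is immediate for $r\le R_l$, and for $r>R_l$ it follows by integrating over $|y|>r$ instead. Hence there is a smooth radial $\eta_l$ with $-\Delta\eta_l=h_l$ and $\eta_l\to1/l$ at infinity, and
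\begin{equation}\label{eta}
\eta_l=\frac1l+O(l^{-3}),\qquad|\nabla\eta_l|^2\le\omega_l,\qquad\frac{\eta_l-\eta_n}{1/l-1/n}=1+o(1)\quad(n>l).
\end{equation}
Moreover, $|D^r\eta_l|\le C_rR_n^{-r}$ on $R_n\le|y|\le4R_n$ for $n\ge l$.

For $n>n_0$ and $l(\alpha)\le n$, let $\tau_{\alpha,n}$ be $1$ if $l<n$, be $-1$ if $\alpha$ is a child at stage $n$, and be $0$ otherwise. The purpose of these choices is the inequality
\begin{equation}\label{net}
-\Delta\eta_l+\sum_n\tau_{\alpha,n}b_n\ge\omega_l+\frac12\sum_{n\ge l}b_n .
\end{equation}
The terms $\tau_{\alpha,n}b_n$ will come from the coupling between layers and their children.

\step{Step 3: the layered components.}
Let $T$ be as in Lemma \ref{clock}. Fix a small $\nu>0$ and a smooth odd nondecreasing $\gamma$ such that $\gamma'(v)>0$ for $|v|\le g(T+1)$ and $\gamma'(v)=0$ for $|v|\ge1-4\nu$. Set
\[
E(v)=\int_0^v\gamma'(s)^2(1-s^2)\,ds,\qquad\theta=E'(g)=\gamma'(g)^2g',
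\]
and normalize $\gamma$ so that $E(1)=2/3$. Then $\int\theta g'=4/3=\int g'^2$. Define
\[
\phi_1(t)=g'(t)\int_0^t\frac1{g'(s)^2}\Big(\int_s^\infty(g'-\theta)g'\Big)ds,\qquad\phi_2(t)=-\tfrac12tg'(t).
\]
These functions and their derivatives are $O(\br tg'(t))$, and
\begin{equation}\label{phi}
-\phi_1''+W''(g)\phi_1=g'-\theta,\qquad-\phi_2''+W''(g)\phi_2=g''.
\end{equation}

Put $t_\alpha=z-f_\alpha(y)+\eps s_\alpha\eta_l(y)$ and
\[
V_i=g(t_{(i,0)})+\sum_{k\ne0}(-1)^k\big(g(t_{(i,k)})+\sgn k\big).
\]
In the rest of this step, $\alpha$ runs over family $i$.

We add two corrections to $V_i$. Fix a smooth $\zeta:\R\to[0,1]$ equal to $1$ on $[-\frac15,\frac15]$ and supported in $[-\frac14,\frac14]$. Let $\zeta_{\alpha,n}=\zeta(5^{1-n}(z-f_\alpha(y)))$. For $n>n_0$ and $l\le n$, set
\[
a_{\alpha,n}=-s_\alpha\Delta f_{\alpha,n}+\eps\tau_{\alpha,n}b_n,\qquad\tilde a_{\alpha,n}=s_\alpha|\nabla f_{\alpha,n}|^2-2\eps\nabla f_{\alpha,n}\cdot\nabla\eta_l .
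\]
Both are supported in $R_n\le|y|\le4R_n$, and their derivatives of order $r$ are $\lesssim R_n^{-2-r}$. The first correction is
\[
\psi_i=\sum_{n>n_0}\psi_{i,n},\qquad\psi_{i,n}=\sum_{l(\alpha)\le n}\zeta_{\alpha,n}\big(a_{\alpha,n}\phi_1(t_\alpha)+\tilde a_{\alpha,n}\phi_2(t_\alpha)\big).
\]
For the second, let $d_n$ be a mollification of $\dist(\cdot,\cB_n)$ at unit scale, and put
\[
\kappa=\sum_{n\ge n_0}\kappa_n,\qquad\kappa_n=R_n^{-2}e^{-n^2/2}e^{-c_0d_n}.
\]
Here $c_0\in(0,1)$ is fixed so small that $|\Delta\kappa_n|\le\kappa_n$. Call a term \emph{negligible at stage $n$} if it is
\[
\lesssim R_n^{-2}e^{-n^2}e^{-\dist(x,\cB_n)}.
\]
A sum of such terms, one for each $n$, is $o(\eps)\kappa$.

We claim that
\begin{equation}\label{kap}
\kappa=o(1)\,\omega_l\quad\text{where $|t_\alpha|$ is bounded by a fixed constant.}
\end{equation}
If $\rho_l\le20R_n$, then $R_n^{-2}\le Cn^9\omega_l$. If $\rho_l>20R_n$ and $|y|\ge\rho_l/2$, then $\dist(x,\cB_n)\ge\rho_l/4$. In the remaining case $l>n$ and $|y|\le R_l$, so $\dist(x,\cB_n)\ge25^{l-1}$ by (L2). In the last two cases $e^{-c_0d_n}\le\rho_l^{-3}$. Thus $\kappa_n\le Cn^9e^{-n^2/2}\omega_l$ in every case, and (\ref{kap}) follows.

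Now define
\[
v_i=v_i^\eps=V_i+\psi_i+\eps\kappa .
\]
If $\alpha$ minimizes $|z-f_\alpha(y)|$ in family $i$, then
\begin{equation}\label{shape}
v_i=s_\alpha g(z-f_\alpha(y))+O(\eps).
\end{equation}
Changing $\eps$ from $-1/n_0$ to $1/n_0$ increases $V_i$ by at least $c|\eps|\sum_\alpha l^{-1}g'(z-f_\alpha)$. The term of $\alpha$ in $\psi_{i,n}$ is $\lesssim R_n^{-2}g'(z-f_\alpha)$, and $n\ge l$. Therefore
\begin{equation}\label{order}
v_i^{-1/n_0}<v_i^{1/n_0}.
\end{equation}

The main estimate of this step is
\begin{equation}\label{res}
\frac1\eps\Big(-\Delta v_i+W'(v_i)+\sum_{\alpha,n}a_{\alpha,n}\theta(t_\alpha)\Big)\ge\frac\kappa2+\frac12\sum_\alpha\Big(\omega_l+\sum_{n\ge l}b_n\Big)g'(t_\alpha).
\end{equation}
To prove it, we first compute
\begin{equation}\label{V}
-\Delta V_i+W'(V_i)=\sum_\alpha\Big[(s_\alpha\Delta f_\alpha-\eps\Delta\eta_l)g'(t_\alpha)-\Big(s_\alpha\eps^2|\nabla\eta_l|^2+\sum_n\tilde a_{\alpha,n}\Big)g''(t_\alpha)\Big]+I,
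\end{equation}
where $I=W'(V_i)-\sum_\alpha s_\alpha W'(g(t_\alpha))$. At a given point, let $\alpha$ minimize $|t_\alpha|$. Then $V_i=s_\alpha g(t_\alpha)+\sum_{\beta\ne\alpha}r_\beta$, where $r_\beta=s_\beta(g(t_\beta)-\sgn t_\beta)$. We have $|r_\beta|\le g'(t_\beta)$ and $s_\beta W'(g(t_\beta))=4r_\beta+O(r_\beta^2)$. Since $W''(g)=4-6g'$, Taylor's formula and (L1) give
\[
|I|\le Cg'(t_\alpha)\sum_{\beta\ne\alpha}g'(t_\beta)\le C\rho_l^{-10}g'(t_\alpha)=o(|\eps|)\,\omega_lg'(t_\alpha).
\]

Next, the $\psi_{i,n}$ have disjoint supports, and (\ref{phi}) gives
\begin{equation}\label{psi}
-\Delta\psi_{i,n}+W'(V_i+\psi_{i,n})-W'(V_i)=\sum_{l(\alpha)\le n}\big[a_{\alpha,n}(g'-\theta)(t_\alpha)+\tilde a_{\alpha,n}g''(t_\alpha)\big]+\text{negligible}.
\end{equation}
Indeed, the terms involving $y$-derivatives or $\psi_{i,n}^2$ are $\lesssim R_n^{-4}$ and supported in $\cB_n$. The other errors come from the cutoff $\zeta_{\alpha,n}$, and from replacing $W''(V_i)$ by $W''(g(t_\alpha))$ on its support. By (L1) and (L2), they are $\lesssim R_n^{-2}\exp(-5^{n-3}-\dist(x,\cB_n))$.

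Finally, with $\alpha$ again minimizing $|t_\alpha|$,
\[
\frac1\eps\big(-\eps\Delta\kappa+W'(v_i)-W'(V_i+\psi_i)\big)\ge\big(2-6g'(t_\alpha)\big)\kappa\ge\kappa-o(1)\,\omega_lg'(t_\alpha),
\]
where (\ref{kap}) is used when $g'(t_\alpha)\ge1/6$. Add this to (\ref{V}) and (\ref{psi}), each divided by $\eps$. The terms containing $\Delta f_\alpha$ and $\tilde a_{\alpha,n}$ cancel. Then (\ref{eta}) and (\ref{net}) give (\ref{res}).

\step{Step 4: the nonlinearity.}
We first define couplings that depend explicitly on the position. For $v=(v_1,v_2)\in\R^2$ and $n>n_0$, let
\begin{align*}
F_n(y,z,v)={}&-\sum_{l(\alpha)\le n}\Delta f_{\alpha,n}\Big[\zeta_{\alpha,n}E(s_\alpha v_i)+\tfrac23(1-\zeta_{\alpha,n})\sgn(z-f_\alpha)\Big]\\
&+\frac12\sum_{l(\alpha)<n}\frac{b_n\,\zeta_{\alpha,n}}{1/l-1/n}\big(\gamma(v_1)-\gamma(v_2)\big)^2,
\end{align*}
where $\alpha=(i,k)$ now runs over both families. The first sum bends the layers. The second couples layers to their children. To compensate for the negative term in Lemma \ref{clock}, we also set
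\[
F_{n_0}(y,z,v)=\tfrac12n_0\mu^2R_{n_0}^{-2}\big(1-\chi(|y|/R_{n_0})\big)\,\zeta_{(1,0),n_0}\,\big(\gamma(g(z))-\gamma(v_1)\big)^2 .
\]
Each $F_n$ is smooth. By (L2) and (L3),
\begin{equation}\label{F}
\supp F_n\subset\{|y|\le4R_n,\ |z|\le\tfrac32\,25^n\},\qquad D_y^rD_{z,v}^{r'}F_n\lesssim R_n^{-2-r}.
\end{equation}

Let $\tilde F_n$ be $F_n$ written in the \emph{scaled variables}
\[
(y/D_n,\ z/L_n,\ v/\nu)\in\R^5,\qquad D_n=R_ne^{-n^2},\quad L_n=5^{n-4}.
\]
For a suitable $C$, all mixed derivatives of $\tilde F_n$ are at most $M_n=C^nR_n^{-2}$. Those involving a $y$-variable are at most $\sigma_n=M_ne^{-n^2}$. Let $Q_n$ be given by Lemma \ref{ext} for $\tilde F_n$, $M_n$ and $\sigma_n$.

We use one copy of this construction for each coordinate direction. A point $p\in\R^9$ has coordinates $w_j,v_{j,1},v_{j,2}$ for $j=1,2,3$. In the $j$-th copy we take $z=x_j$ and $y=(x_{j+1},x_{j+2})$, with indices modulo $3$, and we denote the boxes by $\cB_n^j$.

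For $\Lambda\ge1$, let $[\,\cdot\,]_\Lambda$ be a smooth odd nondecreasing truncation. It equals the identity on $[-\Lambda,\Lambda]$, is constant on $[\Lambda+1,\infty]$, and has derivative bounds independent of $\Lambda$. Let $\Gamma(w)=G^{-1}(w/\mu)$, with $\Gamma(w)=\pm\infty$ for $\pm w\ge\mu\pi/2$. Define $\Phi_{j,n}:\R^9\to\R^5$ to have the components
\[
\Big[\frac{\Gamma(w_k)}{D_n}\Big]_{6R_n/D_n}\ (k=j+1,j+2),\qquad\Big[\frac{\Gamma(w_j)}{L_n}\Big]_{3\cdot25^n/L_n},\qquad\Big[\frac{v_{j,i}}\nu\Big]_{2/\nu}\ (i=1,2).
\]
These are smooth odd nondecreasing functions of five distinct coordinates. Therefore
\[
K_{j,n}(p,q)=\tilde F_n(\Phi_{j,n}(p))+\tilde F_n(-\Phi_{j,n}(q))-Q_n(\Phi_{j,n}(p),\Phi_{j,n}(q))
\]
is symmetric and cooperative. Put
\[
H_0(p,q)=\mathcal W(p)+\mathcal W(q)+\sum_{j=1}^3\sum_{n\ge n_0}K_{j,n}(p,q),\qquad\mathcal W(p)=\sum_j\mu^2U(w_j/\mu)+\sum_{j,i}W(v_{j,i}).
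\]

The $r$-th derivative of $G^{-1}=\sinh\circ\tan$ at $G(t)$ is $O(\br t(1+\log\br t)^{2r})$. So $\|\Phi_{j,n}\|_{C^r}\le e^{C_rn^2}$, and
\[
\|K_{j,n}\|_{C^r(\R^{18})}\le e^{-2n^3+C_r'n^2}.
\]
The series thus converges with all its derivatives. Hence $H_0$ is smooth, symmetric and cooperative.

Take $\Xi$ from Lemma \ref{clock} with $R=R_{n_0}/T$. Using the coordinates $(y,z)$ of the $j$-th copy, define $p^\eps:\R^3\to\R^9$ by
\[
w_j=\mu G(X_j),\qquad X_j=x_j+\eps\Xi(y,z),\qquad v_{j,i}=v_i^\eps(y,z).
\]
Let $p^\pm=p^{\pm1/n_0}$. By (\ref{shape}), (\ref{order}) and the bounds on $\Xi$, these maps take values in $(-2,2)^9$. They satisfy (i) and (iii) of Definition \ref{pair}, with $a=\mu G(2)$. It remains to prove (ii).

\step{Step 5: the gradient of $K_{j,n}$ on the barriers.}
Fix $j$, and write $X=(Y,Z)$ and $v=(v_1^\eps,v_2^\eps)$ in the $j$-th copy. Derivatives of $K_{j,n}$ are evaluated at $(p^\eps(x),-p^{-\eps}(x))$. We claim that $\nabla_pK_{j,n}=0$ for $x\notin\cB_n^j$, and that in $\cB_n^j$
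\begin{equation}\label{force}
\begin{aligned}
\partial_{v_{j,i}}K_{j,n}-\partial_{v_i}F_n(X,v)&\lesssim R_n^{-2}e^{-n^2},\\
\mu G'(X_j)\,\partial_{w_j}K_{j,n}-\partial_zF_n(X,v)&\lesssim R_n^{-2}e^{-n^2},\\
\mu G'(X_k)\,\partial_{w_k}K_{j,n}&\lesssim R_n^{-3}\qquad(k\ne j).
\end{aligned}
\end{equation}

First, $\Phi_{j,n}(p^\eps)-\Phi_{j,n}(p^{-\eps})=o(1)$ on all of $\R^3$. For the last two components this follows from (\ref{shape}). For each of the others, we use $|X_k-x_k|\le3|\eps|\br{x_k}^{1/2}$. Either both values are truncated to the same constant, or they differ by $O(\eps R_n^{1/2}/D_n)$ or $O(\eps5^n/L_n)$. So the condition $|p+q|\le\delta$ of Lemma \ref{ext} holds.

If $x\notin\cB_n^j$, then (\ref{F}) shows that $\tilde F_n$ vanishes in the unit ball around $\Phi_{j,n}(p^\eps)$. Part (b) of Lemma \ref{ext} gives the first claim.

If $x\in\cB_n^j$, the truncations are inactive, and $\Phi_{j,n}(p^\eps)$ is $(X,v)$ in scaled variables. Its scaled distance from $(x,v)$ is $o(1)$. Let $(y',z',v')$ be within scaled distance $2$ of $(x,v)$. Consider a term of $F_n$ whose coefficient, as a function of $y$, has $y'$ in its support, and whose cutoff $\zeta_{\alpha,n}$ is not locally equal to $0$ or to $1$ at $(y',z')$. Then
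\[
\tfrac15\le5^{1-n}|z'-f_\alpha(y')|\le\tfrac14,\qquad\text{and hence}\qquad\tfrac16\le5^{1-n}|z-f_\alpha(y)|\le\tfrac13,
\]
with both points on the same side of the layer. By (L1) and (\ref{shape}), $s_\alpha v_i'$ is within $3\nu$ of $\sgn(z'-f_\alpha(y'))$. For a term of the second sum in $F_n$, (L4) shows that this holds for both $i=1$ and $i=2$. Since $E$ and $\gamma$ are constant within $4\nu$ of $\pm1$, replacing $\zeta_{\alpha,n}$ by $0$ does not change the term near $(y',z',v')$. The same argument applies to $F_{n_0}$.

Near $(y',z',v')$ we may therefore treat every cutoff $\zeta_{\alpha,n}$ as the constant $0$ or $1$. At such points,
\begin{equation}\label{signs}
\partial_{v_1}\partial_{v_2}F_n\le0,\qquad\partial_z\partial_{v_i}F_n\le0,\qquad\text{and}\quad\partial_zF_n=0\ \text{ if }n>n_0 .
\end{equation}
So part (a) of Lemma \ref{ext} applies, and $|\nabla Q_n|\le C\sigma_n$. The chain rule, (\ref{F}) and $\sigma_n/D_n\lesssim R_n^{-3}$ now give (\ref{force}).

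\step{Step 6: the inequality for $v_{j,i}$.}
For $n>n_0$ and $x\in\cB_n^j$, we claim that
\begin{equation}\label{Fv}
\partial_{v_i}F_n(X,v)=\sum_{\alpha}\big(a_{\alpha,n}\theta(t_\alpha)+o(\eps)b_ng'(t_\alpha)\big)+O(C^nR_n^{-5/2}),
\end{equation}
where $\alpha$ runs over the layers of family $i$ with $l\le n$. The left side contains the factor $\gamma'(v_i)$. So it vanishes, as do the terms $a_{\alpha,n}\theta(t_\alpha)$, unless $|y|\ge R_n/2$ and $|t_\alpha|\le C$ for one such $\alpha$.

In that case, $v_i=s_\alpha g(t_\alpha)+O(R_n^{-1})$ by (L1) and (\ref{kap}). Also $\zeta_{\alpha,n}(X)=1$ and $|Y-y|\le R_n^{1/2}$. Up to the stated error, the first sum in $F_n$ thus contributes $-s_\alpha\Delta f_{\alpha,n}\,\theta(t_\alpha)$.

The second sum contributes only if $\alpha$ and another layer $\beta$ are a layer and its child at stage $n$, in either order. Then $f_\alpha=f_\beta$ near $y$, and
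\[
\gamma(v_i)-\gamma(v_{3-i})=\eps\big(\eta_{l(\alpha)}-\eta_{l(\beta)}\big)\big(\gamma'(g(t_\alpha))g'(t_\alpha)+O(\eps)\big)+O(R_n^{-1}).
\]
By (\ref{eta}), the contribution is $\eps\tau_{\alpha,n}b_n(\theta(t_\alpha)+o(1))$, again up to the stated error. Since $t_\alpha$ is bounded, this proves (\ref{Fv}).

The function $\partial_{v_1}F_{n_0}(X,v)$ vanishes unless $|y|\le3R_{n_0}$ and $|z|\le C$. There it is
\[
O(\eps n_0^{-11}R_{n_0}^{-2})=o(\eps)\,\omega_{n_0}g'(t_{(1,0)}),
\]
because $\omega_{n_0}\ge cn_0^{-9}R_{n_0}^{-2}$. The error in the first line of (\ref{force}) and the last term of (\ref{Fv}) are negligible. All errors are therefore absorbed by the right side of (\ref{res}), and
\[
\eps^{-1}\big(-\Delta v_{j,i}+\partial_{v_{j,i}}H_0\big)\ge\kappa/4>0 .
\]

\step{Step 7: the inequality for $w_j$.}
By Step 5,
\[
\partial_zF_{n_0}(X,v)=n_0\mu^2R_{n_0}^{-2}\big(1-\chi(|Y|/R_{n_0})\big)\gamma'(g(Z))g'(Z)\big(\gamma(g(Z))-\gamma(v_1)\big).
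\]
Where this is nonzero, $z$ is bounded and $v_1=g(z+o(\eps))$, whereas $Z=z+\eps\Xi$ with $\Xi\ge1$. Hence $\eps^{-1}\partial_zF_{n_0}(X,v)$ is nonnegative everywhere. It is at least $cn_0\mu^2R_{n_0}^{-2}$ on $\{|z|\le T,\ |y|\le R_{n_0}\}$. For large $n_0$, this dominates the negative term of Lemma \ref{clock} multiplied by $\mu^2G'(Z)^2$. With (\ref{force}) and (\ref{signs}), we obtain
\begin{equation}\label{last}
\begin{aligned}
\frac{\mu G'(Z)}\eps\big(-\Delta w_j+\partial_{w_j}H_0\big)\ge{}&c\mu^2G'(Z)^2\Omega\\
&-\sum_{n\ge n_0}C^n\Big(R_n^{-2}e^{-n^2}\mathbf 1_{\cB_n^j}+R_n^{-3}\sum_{k\ne j}\mathbf 1_{\cB_n^k}\Big).
\end{aligned}
\end{equation}

On all three boxes of stage $n$, we have $\varrho\le6R_n$ and $\mu^2G'(Z)^2\ge C^{-n}\br z^{-2}$. On $\cB_n^j$ we also have $|z|\le2\cdot25^n$, so
\[
\mu^2G'(Z)^2\Omega\ge C^{-n}R_n^{-2}.
\]
On $\cB_n^k$ with $k\ne j$, one of $|y_1|,|y_2|$ is at most $2\cdot25^n$, so
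\[
\mu^2G'(Z)^2\Omega\ge C^{-n}\big(\br z^{-2}R_n^{-2}+\br z^{1/2}R_n^{-25/8}\big)\ge C^{-n}R_n^{-3+1/24}.
\]
Here we use the first term if $\br z\le R_n^{1/3}$, and the second otherwise. For large $n_0$, the $n$-th term of the sum in (\ref{last}) is therefore at most $e^{-n}$ times the positive term. So (\ref{last}) is positive. This proves (ii) of Definition \ref{pair}.
\end{proof}

Our first consequence concerns stable solutions.

\begin{thm}\label{stablethm}
There are a cooperative $H\in C^\infty(\R^{18})$ and a bounded stable solution of (\ref{main}) in $\R^3$ with a component that is not one-dimensional.
\end{thm}

\begin{proof}
Let $H$ and $u$ be given by Propositions \ref{lift} and \ref{three}, and let $\phi=\partial_4u>0$. Multiply (\ref{lin}), written for $u$, by $\zeta_i^2/\phi_i$, integrate and sum over $i$. This shows that the quadratic form in the definition of stability equals
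\[
\sum_i\int\phi_i^2\Big|\nabla\frac{\zeta_i}{\phi_i}\Big|^2-\sum_{i<j}\int H_{u_iu_j}\phi_i\phi_j\Big(\frac{\zeta_i}{\phi_i}-\frac{\zeta_j}{\phi_j}\Big)^2\ge0 .
\]
The translates $u(x',x_4+s)$ converge in $C^2_{loc}$, as $s\to\infty$, to a solution $u^\infty(x')$ that is stable in $\R^4$. Testing with $\zeta(x')\varphi(x_4/h)$ and letting $h\to\infty$ shows that it is stable in $\R^3$.

Consider the component $v_{3,1}$ of $u^\infty$ on the plane $x_3=0$. By (\ref{trap}) and (\ref{shape}), it is $o(1)$ at the origin. It is $g(1)+o(1)$ on a circle around the origin where $f_{(1,0)}=-1$. A function of one variable $e\cdot x'$ is constant on some line through the origin in this plane. So this component is not one-dimensional.
\end{proof}

We arrive at the main result.

\begin{thm}\label{mainthm}
Let $N\ge4$ and $m\ge18$. There are a cooperative $H\in C^\infty(\R^m)$ and a bounded smooth solution $u$ of (\ref{main}) such that $\partial_Nu_i>0$ for every $i$ and no level set of any $u_i$ is a hyperplane. In particular, Conjecture \ref{conj2} fails in each of the dimensions $4\le N\le8$.
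\end{thm}

\begin{proof}
For $N=4$ and $m=18$, apply Proposition \ref{lift} to the barrier pair of Proposition \ref{three}. Remark \ref{raise} gives the other cases.
\end{proof}

Together with the main theorem of \cite{fg}, which we quote and do not reprove, this shows that Conjecture \ref{conj2} holds in dimension $N$ if and only if $N\le3$.

\begin{rem}
It is suggested in \cite{fg} that $H$-monotone solutions should satisfy $\int_{B_R}|\nabla u|^2\le CR^{N-1}$. This too fails for every $N\ge4$. Given a large $R$, choose $l$ with $25^l\le R/4<25^{l+1}$. Then $R\le R_l$, so the $8\cdot5^{l-1}$ layers of generation $l$ in one family are flat in $B_R$ and lie in $|z|\le R/4$. By (\ref{trap}) and (\ref{shape}), the corresponding component changes by at least $1$ across each of them, over a distance $2$. The solution of Theorem \ref{mainthm} therefore satisfies
\[
\int_{B_R}|\nabla u|^2\ge c\,5^lR^{N-1}\ge c'R^{N-1/2}.
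\]
For $N\ge5$, Theorem \ref{five} shows that assuming the energy bound does not restore the conjecture. We do not know whether it does when $N=4$.
\end{rem}

\begin{rem}
We have not determined the least number of components in a counterexample. Our results say nothing about $m\le17$ when $N=4$, or about $m\le7$ when $5\le N\le8$. Also, the limits of our solutions as $x_N\to\pm\infty$ are not constant, so the analogue of Savin's theorem for cooperative systems is not decided here.
\end{rem}

\end{document}
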